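\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hol}{\mathfrak{hol}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Monodromy and global algebraizability]{The monodromy of a real hypersurface and global algebraizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a locally algebraizable compact hypersurface in a Stein manifold is algebraizable as a whole. The only obstruction is a monodromy representation in a real algebraic group, which must have finite image. In particular, a simply connected strictly pseudoconvex domain whose real-analytic boundary is algebraizable at one point is biholomorphic to a domain with real-algebraic boundary. We also show that vanishing of the jet transcendence degree implies algebraizability when the symmetry algebra has trivial centre, but not in general. This settles a problem of Gregorovi\v{c} and Kossovskiy.
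\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a real-analytic hypersurface in a complex manifold of dimension $n\geq 2$. It is {\em algebraizable at} $p\in M$ if it becomes real-algebraic in some holomorphic coordinates at $p$. We call it {\em globally algebraizable} if a single holomorphic embedding of a neighborhood of $M$ into some $\C^N$ makes it real-algebraic. Here a submanifold is called real-algebraic if it lies in a real algebraic set of the same dimension. Interest in these notions goes back to Webster \cite{We77}, who showed that equivalences between Levi-nondegenerate algebraic hypersurfaces are algebraic.

Work on algebraizability has concentrated on germs and on obstructions. Huang, Ji and Yau \cite{HJY01} found that the syzygies between the Cartan-Chern-Moser invariants of an algebraizable germ are algebraic; see also Ji \cite{Ji02} for the case of maximal rank. Forstneri\v{c} \cite{Fo04} proved that most germs are not algebraizable, and further obstructions are due to Gaussier and Merker \cite{GM04} and Zaitsev \cite{Za08}. Gregorovi\v{c} and Kossovskiy \cite{GK24} showed that algebraic syzygies do not suffice, since their {\em jet transcendence degree} has to vanish as well. They left the following question open.

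\smallskip

\noindent{\bf Problem} (Gregorovi\v{c}-Kossovskiy, \cite{GK24}). Do algebraic syzygies and zero jet transcendence degree together force a Levi-nondegenerate germ to be algebraizable?

\smallskip

For the study of domains and their maps one needs the whole boundary to be algebraic. By theorems of Stout \cite{St84}, Demailly, Lempert and Shiffman \cite{DLS94}, and Lempert \cite{Le95}, a relatively compact domain in a Stein manifold can be placed in an affine algebraic variety. These theorems do not make its boundary algebraic. The continuation theorems of Pinchuk \cite{Pi78}, Shafikov \cite{Sh00}, Hill and Shafikov \cite{HS05}, and Nemirovski and Shafikov \cite{NS05} globalize a local map into a {\em given} smooth compact hypersurface. A local algebraization provides no such target, because the Zariski closure of its image may be singular.

Our aim is to solve the local-to-global problem. We attach to a locally algebraizable hypersurface a canonical projective model and a monodromy representation, and we show that the monodromy is the only obstruction. Denote by $\hol(M,p)$ the real Lie algebra of germs at $p$ of holomorphic vector fields whose real parts are tangent to $M$.

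\begin{theorem}[Main Theorem]\label{main}
Let $M$ be a compact connected real-analytic hypersurface in a Stein manifold $\Omega$ of dimension $n\geq2$. Assume that $M$ is algebraizable at every point. If $M$ is strictly pseudoconvex, it is enough to assume this at one point. Let $p\in M$ be a generic point.
\begin{enumerate}
\item[(a)] There are a projective variety $X$, a possibly singular real algebraic hypersurface $M_X\subset X$, a real algebraic group $G$ of automorphisms of $(X,M_X)$ with Lie algebra $\hol(M,p)$, and a germ of a biholomorphism $f:(\Omega,p)\to X$ sending $M$ into $M_X$, with the following property. The germ $f$ continues meromorphically along every path in $M$, and its continuation along a loop $\gamma$ is $\mu(\gamma)\circ f$, where $\mu:\pi_1(M,p)\to G$ is a homomorphism.
\item[(b)] $M$ is globally algebraizable if and only if $\mu$ has finite image. In this case, if $\Omega=\C^n$, the algebraizing map can be chosen with values in $\C^n$ and arbitrarily close to the identity.
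\item[(c)] The image of $\mu$ is finite if $\hol(M,p)=0$, and also if $M$ bounds a domain $D\Subset\Omega$ with finite fundamental group.
\end{enumerate}
\end{theorem}

For spherical hypersurfaces, (a) is the classical developing map into $\mathbb{CP}^n$, see \cite{BS76}. We single out one consequence.

\begin{corollary}\label{domain}
Let $D\Subset\C^n$, $n\geq2$, be a strictly pseudoconvex domain with real-analytic boundary and finite fundamental group. If $\partial D$ is algebraizable at one point, then a biholomorphism of a neighborhood of $\overline D$ maps $D$ onto a domain in $\C^n$ with smooth real-algebraic boundary.
\end{corollary}

Our second theorem shows that the local hypothesis can usually be checked with the invariant of \cite{GK24}.

\begin{theorem}\label{jet}
Let $M$ be a connected real-analytic Levi-nondegenerate hypersurface whose jet transcendence degree vanishes at a point $p$. Then its syzygies are algebraic. If the centre of $\hol(M,p)$ is trivial, for instance if $\hol(M,p)=0$, then $M$ is algebraizable at every point.
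\end{theorem}

\begin{corollary}\label{criterion}
Let $M$ be a compact connected real-analytic strictly pseudoconvex hypersurface in a Stein manifold, and suppose that $\hol(M,p)$ has trivial centre. Then $M$ is globally algebraizable if and only if its jet transcendence degree at $p$ is zero and every element of $\hol(M,p)$ has finitely many branches under continuation along $M$.
\end{corollary}

The Main Theorem also solves the {\em local} problem for a large class of hypersurfaces with symmetries.

\begin{corollary}\label{circular}
Let $D\Subset\C^n$, $n\geq2$, be a complete circular strictly pseudoconvex domain with real-analytic boundary. Then $\partial D$ is algebraizable at some point if and only if $\partial D$ is itself real-algebraic.
\end{corollary}

Three compact hypersurfaces in $\C^2$ show that our hypotheses cannot be dropped:
\begin{gather}
(\log|z_1|)^2+(\log|z_2|)^2=1,\label{ex1}\\
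|z_1|^2+|z_2^2-\varepsilon e^{z_1}|^2=1,\qquad 0<\varepsilon\ll1,\label{ex2}\\
(|z_1|^2+|z_2|^2)^{\alpha}\,(|z_1|^2+2|z_2|^2)^{1-\alpha}=1,\qquad \alpha\in(0,1)\setminus\mathbb Q.\label{ex3}
\end{gather}
The first is algebraizable at every point, but not globally. The second is algebraizable at its strictly pseudoconvex points and at no others. The third is strictly pseudoconvex, has algebraic syzygies and zero jet transcendence degree, and is nowhere algebraizable. So the answer to the Problem is positive in the absence of central symmetries and negative in general.

Part (a) of the Main Theorem does not need a Stein ambient manifold when $M$ is Levi-nondegenerate, but our proof of (b) does. This leaves a question.

\smallskip

\noindent{\bf Problem}. Let $M$ be a compact, locally algebraizable, Levi-nondegenerate hypersurface with finite monodromy in an arbitrary complex manifold. Is there a locally biholomorphic map from a neighborhood of $M$ to an algebraic variety that sends $M$ into a real algebraic hypersurface?

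\section{Preliminaries}

\subsection{Segre varieties and algebraic charts}\label{segre}
We refer to \cite{BER99} for the basic facts. Write $\Omega^*$ for the conjugate of a complex manifold or variety $\Omega$. If $M\subset\Omega$ is given locally by $\rho(x,\bar x)=0$, then its complexification $\cM\subset\Omega\times\Omega^*$ is given by $\rho(x,\bar y)=0$. The {\em Segre variety} of $y$ is $Q_y=\{x:(x,y)\in\cM\}$, and $x\in Q_y$ if and only if $y\in Q_x$.

After a linear change of any given coordinates at $q\in M$, we get coordinates $(z,w)\in\C^{n-1}\times\C$, a polydisc $U_2$ and a ball $U_1\Subset U_2$ about $q$ with the following properties. The set $M\cap U_1$ is connected, both projections of $\cM$ are submersions, and for $y\in U_1$ the variety $Q_y$ is a closed connected graph $w=\theta(z,\bar y)$ in $U_2$. If $M$ contains no complex curves, we may assume that $y\mapsto Q_y$ has finite fibres on $U_1$. Levi-nondegeneracy means that the slope and the value of $\theta(\cdot,\bar y)$ at a fixed $z$ are local coordinates on $\Omega^*$.

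A compact connected real-analytic hypersurface in a Stein manifold contains no complex curves \cite{DF78}. It has a strictly pseudoconvex point, so its Levi-nondegenerate points are dense.

A holomorphic chart $h$ at a point of $M$ is an {\em algebraic chart} if $h(M)$ is real-algebraic. Equivalently, the $2n$ components of $h$ and $\bar h$ are algebraically dependent on $M$. If Levi-nondegenerate points are dense, Webster's theorem \cite{We77} says that any two algebraic charts at a point differ by an algebraic map.

\begin{lemma}\label{family}
Let $g_\alpha$ be a finite tuple of germs of analytic functions whose Taylor coefficients depend real-analytically (respectively, holomorphically) on a parameter $\alpha$ in a connected manifold. Suppose that $g_\alpha$ is algebraically dependent over $\C$ for a set of parameters that is not covered by countably many proper real-analytic (respectively, complex-analytic) subsets. Then, for some $d$, every $g_\alpha$ satisfies a nontrivial polynomial relation of degree at most $d$.
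\end{lemma}

\begin{proof}
Consider the matrix of Taylor coefficients of the monomials in $g_\alpha$ of degree at most $d$. A relation exists exactly when all its maximal minors vanish. This defines an analytic set of parameters, and for some $d$ this set is not proper.
\end{proof}

\subsection{Envelopes of holomorphy and algebraic approximation}
We use three published results. Let $V$ be a connected Riemann domain over a Stein manifold, and let $\widehat V$ be its envelope of holomorphy.
\begin{enumerate}
\item[(E1)] $\widehat V$ is a Stein manifold \cite{Ro63}. Every meromorphic function on $V$ is a quotient of holomorphic functions, and so extends to $\widehat V$ \cite{KS67}.
\item[(E2)] The envelope of holomorphy of the universal covering of $V$ is the universal covering of $\widehat V$ (Kerner \cite{Ke61}; see also \cite{NS05}).
\item[(E3)] Let $K\subset\C^N$ be compact and polynomially convex, and let $c$ be a holomorphic map from a neighborhood of $K$ to an affine algebraic set $\cV\subset\C^L$. Then $c$ is a uniform limit on $K$ of holomorphic algebraic (Nash) maps from neighborhoods of $K$ to $\cV$ (Lempert \cite{Le95}).
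\end{enumerate}

\subsection{Associated systems and Cartan connections}\label{cartan}
Let $M$ be Levi-nondegenerate at $p$. Its Segre varieties are the solutions of a system $w''=\Phi(z,w,w')$, where $w'$ is the gradient and $w''$ is the Hessian. The jet transcendence degree of \cite{GK24} is zero when $\Phi$ is algebraic over the field of rational functions of $w'$ with coefficients meromorphic in $(z,w)$. By \cite[Section 3]{GK24}, this property is independent of the coordinates and holds for algebraizable germs.

The complexified Chern-Moser connection is a holomorphic Cartan connection $\omega$ on a principal $B$-bundle $\cY\to\cM$, where $B$ is a parabolic subgroup of $PGL(n+1,\C)$ \cite{CM74,Ch75,CS09}. Its curvature function and the derivatives of that function up to order $m$ form a $B$-equivariant map $\kappa_m$ from $\cY$ to an algebraic representation of $B$. The syzygies are algebraic when, for each $m$, the dimension of the Zariski closure of $\kappa_m(\cY)$ equals the generic rank of $\kappa_m$. Each $\xi\in\hol(M,p)$ lifts to a vector field on $\cY$ preserving $\omega$, and this gives another equivariant function $\omega(\xi)$. We need two standard facts.
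\begin{enumerate}
\item[(C1)] Coordinates $(z,w)$ determine a section of $\cY$. Along it, $\kappa_m$ and $\omega(\xi)$ are universal rational expressions in $w'$ and the jets of $\Phi$ and $\xi$ \cite{Ch75}.
\item[(C2)] The algebras $\hol(M,q)$ form a local system on the Levi-nondegenerate part of $M$ \cite{Am79}. For large $m$, the kernel of $d\kappa_m$ at a generic point consists of the values of the fields in $\hol(M,p)\otimes\C$ \cite{Ol95}.
\end{enumerate}

\section{The canonical model and the monodromy of a hypersurface}\label{model}

Throughout this section $M$ is connected, contains no complex curves, has Levi-nondegenerate points, and is algebraizable at every point.

\subsection{Primitive models}
Let $\cN_p$ be the field of meromorphic germs at $p\in M$ that are algebraic in algebraic charts. A {\em model} at $p$ is a finitely generated extension $E\subset\cN_p$ of $\C$ of transcendence degree $n$. Write $E=f^*\C(X)$, where $X$ is an irreducible projective variety and $f$ is a meromorphic germ of generic rank $n$. The Zariski closure
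\[
\cW\subset X\times X^*
\]
of $(f\times f)(\cM)$ is an irreducible hypersurface, symmetric under the exchange of factors. Its function field is the compositum $L_E=E\bar E$, taken among meromorphic germs on $\cM$. Put $Q^X_y=\{x:(x,y)\in\cW\}$. The general $Q^X_y$ is irreducible exactly when $E$ is algebraically closed in $L_E$.

\begin{definition}
A model is {\em primitive} if the hypersurfaces $Q^X_y$ are irreducible and pairwise distinct for $y$ in a dense Zariski open set.
\end{definition}

\begin{proposition}\label{largest}
There is a primitive model $\cE_p$ that contains every primitive model at $p$.
\end{proposition}

\begin{proof}
{\em Existence of primitive models.} Take an algebraic chart $h$. Let $E$ be the algebraic closure of $\C(h)$ in the field $L=\C(h,\bar h)$ of functions on $\cM$. The elements of $E$ depend on the first factor only, so $E$ is a model. By symmetry $\bar E\subset L$, so $L_E=L$. Hence the general $Q_y^X$ is irreducible.

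The Chow point of the conjugate of $Q^X_y$ defines a dominant rational map $\lambda:X\dashrightarrow X_1$. It is generically finite, since $M$ has Levi-nondegenerate points. Restrict to dense Zariski open sets over which $\lambda$ is a finite covering and on which $\lambda(y)$ determines $Q_y^X$. By symmetry, the condition $(x,y)\in\cW$ depends there only on $\lambda(x)$ and $\lambda(y)$. So, on these open sets, the general $Q^X_y$ is the full preimage of $Q^{X_1}_{\lambda(y)}$. Consequently the general $Q^{X_1}_{\lambda(y)}$ is irreducible, and it determines $Q^X_y$ and hence $\lambda(y)$. The model given by $\lambda\circ f$ is primitive.

\smallskip

{\em A numerical invariant.} For a primitive model $E$, the variety
\[
\{(x,y_1,\dots,y_n):(x,y_j)\in\cW\text{ for all }j\}
\]
has a unique component $\cW^{(n)}$ dominating $X$. Its dimension is $n^2$. Through a generic point there pass $n$ Segre varieties with independent tangent hyperplanes, so $\cW^{(n)}$ also dominates $(X^*)^n$. Let $\nu(E)\geq1$ be the degree of this projection.

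\smallskip

{\em Composita.} Let $E_1,E_2$ be primitive, $E=E_1E_2$ and $e=[E:E_1]$. We claim that $E$ is primitive and that
\begin{equation}\label{nu}
\nu(E_1)=e^{\,n-1}\nu(E).
\end{equation}
Realize $E$ by a variety $X\subset X_1\times X_2$. For a general point $(x,y)\in\cW$, the projections $X\to X_i$ are biholomorphic near $x$. They map the germ of $Q_y^X$ at $x$ onto the smooth germ of $Q^{X_i}_{y_i}$ at $x_i$. Hence $(x,y_1)$ determines a germ of $Q^{X_2}_{y_2}$, and so determines $y_2$. Thus $\cW\to X\times X_1^*$ is generically injective, which means $L_E=E\,L_{E_1}$.

The field $E_1$ is algebraically closed in $L_{E_1}$, so this extension is regular. Therefore $L_E=E\otimes_{E_1}L_{E_1}$, and $E$ is algebraically closed in $L_E$. The general $Q^X_y$ determines its images $Q^{X_i}_{y_i}$, hence $y$. So $E$ is primitive. Moreover, $\cW^{(n)}$ is birational to the base change of $\cW_1^{(n)}$ by $X\to X_1$. Computing the degree of $\cW^{(n)}\to(X_1^*)^n$ in two ways gives $e\,\nu(E_1)=e^n\nu(E)$. This is \eqref{nu}.

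Now choose $E_1$ with $\nu(E_1)$ minimal. Since $n\geq2$, formula \eqref{nu} forces $e=1$ for every $E_2$.
\end{proof}

We call $\cE_p$ the {\em canonical model}. By its uniqueness, local biholomorphic equivalences carry canonical models to canonical models.

\subsection{Continuation along the hypersurface}
Recovering a map from its action on Segre varieties is the method of \cite{We77,Sh00}. For primitive models it works without any regularity of the target.

\begin{proposition}\label{continue}
Every $q\in M$ has a neighborhood $U_1$ such that each primitive model at each point of $M\cap U_1$ extends to a field of meromorphic functions on $U_1$. The fields $\cE_p$ form a locally constant sheaf on $M$.
\end{proposition}

\begin{proof}
Choose $U_1\Subset U_2$ as in Section \ref{segre}, in an algebraic chart at $q$. Let $f$ define a primitive model at $p\in M\cap U_1$. It is a branch of an algebraic map, all of whose branches are holomorphic off an algebraic hypersurface $S\subset\C^n$. The set $\Sigma=\{x\in U_1:Q_x\subset S\}$ is finite, because $S\cap U_2$ has finitely many irreducible components.

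Let $g$ be a branch at $x\in U_1\setminus S$, and let $g'$ be a branch at $y\in Q_x\setminus S$. Call $g'$ a {\em partner} of $g$ if $(g\times g')(\cM)\subset\cW$ near $(x,y)$. We make two observations.

First, $g'$ determines $g$. Indeed, for generic $x'$ near $x$ it maps a piece of $Q_{x'}$ onto an open piece of $Q^X_{g(x')}$. By primitivity, this piece determines $g(x')$.

Second, if $g$ has a partner at one point of $Q_x\setminus S$, then it has one at every point. To see this, continue $g'$ along the connected set $Q_x\setminus S$ while keeping $x$ fixed.

Now let $x_0\in U_1\setminus\Sigma$. Choose $y_0\in Q_{x_0}\setminus S$ and a ball $N'\ni y_0$ disjoint from $S$. Choose also a ball $N\ni x_0$ and a continuous map $\sigma:N\to N'$ with $\sigma(x)\in Q_x$. Suppose that a branch $g$ at $x\in N\setminus S$ has a partner. Then it has a partner $g'$ at $\sigma(x)$, and $g'$ is single-valued on $N'$. The same $g'$ is a partner of every continuation of $g$ in $N\setminus S$. By the first observation, $g$ is single-valued on $N\setminus S$. Being algebraic, it is meromorphic on $N$.

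At points of $M\setminus S$ near $p$, the germ $f$ is its own partner. So $f$ continues meromorphically along all paths in $U_1\setminus\Sigma$. This set is simply connected, since $n\geq2$. Hence $f$ is single-valued, and therefore meromorphic on $U_1$.

Since $M\cap U_1$ is connected, the extension has the same variety $\cW$ at all points of $M\cap U_1$. We obtain an inclusion-preserving bijection between the primitive models at any two such points. It matches the largest ones.
\end{proof}

\subsection{The monodromy}
Let $(X,\cW)$ represent $\cE_p$, and put
\[
M_X=\{x\in X:(x,x)\in\cW\}.
\]
Let $G$ be the group of birational maps $g$ of $X$ such that $g\times g$ preserves $\cW$. Continuation along a loop is an automorphism of $\cE_p$. It preserves all polynomial relations between $\cE_p$ and its conjugate on $M$, so it is given by an element of $G$.

\begin{definition}
The resulting homomorphism $\mu:\pi_1(M,p)\to G$ is the {\em monodromy} of $M$.
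\end{definition}

\begin{proposition}\label{group}
The variety $X$ can be chosen so that $G$ is a real algebraic group acting on it biregularly. For generic $p$, the Lie algebra of $G$ is identified by $f$ with $\hol(M,p)$.
\end{proposition}

\begin{proof}
Start with a smooth $X$. Let $Z$ be the normalization of the closure of the family of general $Q^X_y$ in the Hilbert scheme of effective divisors of $X$. It is projective and, by primitivity, birational to $X^*$.

We check that $Z$ does not depend on $X$. Let $\beta:X'\to X$ be a birational morphism of smooth projective varieties. For general $y$ we have $\beta^*Q_y^X=Q_y^{X'}+R$, with a fixed exceptional divisor $R$. Pull-back by $\beta$ and addition of $R$ are injective morphisms on divisors, and they map the two closures onto the same variety. So the normalizations coincide. Any two smooth models are dominated by a third, which proves the independence.

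Restrict the line bundle of the universal divisor in $X\times Z$ to $\{x\}\times Z$. The numerical class $H$ of this restriction depends neither on $x$ nor on $X$. Let $Z'\subset Z$ be irreducible of positive dimension. The divisors parametrized by $Z'$ cover $X$, and a general $x$ does not lie on all of them. So $H|_{Z'}$ is the class of a nonzero effective Cartier divisor. By induction on dimension and the Nakai-Moishezon criterion, $H$ is ample.

Replace $X$ by $Z^*$. Since the construction is canonical, $G$ acts on $X$ biregularly and preserves an ample numerical class. The automorphisms preserving this class form an algebraic group $A$ of finite type, because their graphs have a fixed Hilbert polynomial. The condition $(g\times g)\cW=\cW$ defines $G$ as a real algebraic subgroup of $A$.

At a generic $p$, the germ $f$ is biholomorphic and $\cW$ is smooth at $(f(p),f(p))$. So $f$ identifies the germs of $M$ and $M_X$, and the Lie algebra of $G$ embeds into $\hol(M,p)$. Conversely, the flow of $\xi\in\hol(M,p)$ preserves canonical models, so it is given by elements $g_t\in G$. Choose finitely many points $x_1,\dots,x_k$ near $f(p)$ with trivial common stabilizer in $A$. The orbit map $A\to X^k$ is then an embedding. Hence $g_t$ depends analytically on $t$, and $\xi$ lies in the Lie algebra of $G$.
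\end{proof}

\section{Construction of a global algebraizing map}\label{global}

Even when it is single-valued, the map $f$ may have indeterminacies, may ramify, and need not be injective. We obtain an embedding in a different way. We express the algebraic charts through global holomorphic functions, and then approximate these functions {\em without changing the transition maps}. The first step adapts the normalization argument of Artin and Mazur \cite{AM65}.

\begin{lemma}\label{present}
Let $\Omega$ be a connected Stein manifold, and let $h:(\Omega,q)\to\C^n$ be a holomorphic germ whose components are algebraic over $\mathcal O(\Omega)$. Then $h=H\circ c$, where $c:\Omega\to\C^L$ is holomorphic and $H$ is a germ at $c(q)$ of a holomorphic algebraic map.
\end{lemma}

\begin{proof}
For some nonzero $a\in\mathcal O(\Omega)$, the germs $ah_i$ satisfy monic equations over $\mathcal O(\Omega)$. These equations define an analytic subset of $\Omega\times\C^n$ that is finite over $\Omega$. The graph of $ah$ is a smooth local branch of this set. It corresponds to a point $\tilde q$ in a connected component $W$ of the normalization. Thus $W$ is Stein, and $W\to\Omega$ is finite and is biholomorphic near $\tilde q$.

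The functions $h_i$ are meromorphic on $W$ and holomorphic at $\tilde q$. Cartan's Theorem A, applied to the sheaf of common denominators, gives $h_i=g_i/g_0$ with $g_0,\dots,g_n\in\mathcal O(W)$ and $g_0(\tilde q)\neq0$. Choose $\tau\in\mathcal O(W)$ equal to $0$ at $\tilde q$ and to $1$ at the other points over $q$. Denote the points over a generic $x$ by $x^1,\dots,x^e$, and put
\[
P(x,T)=\prod_{k}\bigl(T-\tau(x^k)\bigr),\qquad R_i(x,T)=\sum_k g_i(x^k)\prod_{l\neq k}\bigl(T-\tau(x^l)\bigr).
\]
By Riemann's extension theorem, the coefficients of these polynomials are holomorphic on $\Omega$. Let $c$ be the list of all of them. The root $T=0$ of $P(q,T)$ is simple, and $R_0(q,0)\neq0$. Near $q$, the germ $h_i$ is the value of $R_i/R_0$ at the root of $P$ close to $0$. This value is a holomorphic algebraic function of $c$.
\end{proof}

\begin{proposition}\label{glue}
Let $M$ be a compact connected real-analytic hypersurface in a Stein manifold $\Omega$, algebraizable at every point. Suppose that a connected neighborhood $V$ of $M$ carries a field $E$ of meromorphic functions of transcendence degree $n$, with $E\subset\cN_q$ for all $q\in M$. Then $M$ is globally algebraizable. If $\Omega=\C^n$, the algebraizing map can be chosen with values in $\C^n$ and arbitrarily close to the identity on a fixed neighborhood of $M$.
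\end{proposition}

\begin{proof}
Replace $\Omega$ by $\widehat V$, which contains $V$ as an open set. Embed it as a closed submanifold of some $\C^N$. If the original manifold was $\C^n$, take the projection $\widehat V\to\C^n$ as the first $n$ coordinates of this embedding.

\smallskip

{\em Step 1: global data.} Every algebraic chart is algebraic over $E$, hence over $\mathcal O(\Omega)$ by (E1). So Lemma \ref{present} applies at each point of $M$. By compactness, we obtain finitely many algebraic charts $h_j$ on connected open sets $U_j\subset V$, and one holomorphic map $c:\Omega\to\C^L$, such that
\[
h_j=H_j\circ c\quad\text{on }U_j.
\]
Here $H_j$ is holomorphic and algebraic on an open set containing $c(U_j)$. We arrange that $M$ is covered by sets $B_j\Subset U_j$ that are strongly convex balls of a Riemannian metric. Then the nonempty intersections $B_j\cap B_k$ are connected. Put $B=\bigcup B_j$.

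Let $\cV$ be the Zariski closure of $c(\Omega)$. It is irreducible, and the image of every nonempty open subset of $\Omega$ is Zariski dense in it. In each nonempty $B_j\cap B_k$ choose a point $x_{jk}$ with $c(x_{jk})$ smooth on $\cV$. The transition map $\psi_{jk}=h_k\circ h_j^{-1}$ is algebraic there, since $h_k$ is algebraic over $E$ and $E$ is algebraic over $\C(h_j)$. We claim that
\begin{equation}\label{universal}
H_k=\psi_{jk}\circ H_j\quad\text{on a neighborhood of }c(x_{jk})\text{ in }\cV.
\end{equation}
Each component of the difference is an algebraic function on a connected open piece of $\cV$, and it vanishes on a Zariski dense set. If it were nonzero, it would satisfy an equation over $\C[\cV]$ with nonzero constant term. That term would vanish on the same dense set, which is impossible. This proves \eqref{universal}.

\smallskip

{\em Step 2: approximation.} We approximate $c$ and the submanifold $\Omega$ at the same time, the latter in the manner of \cite{St84,DLS94}. By Cartan's Theorem B, there is a holomorphic family of linear projections $\Pi(x)$ of $\C^N$, $x\in\Omega$, with kernel $T_x\Omega$. The Docquier-Grauert theorem \cite[Section 3.3]{Fo17} gives a holomorphic retraction $\pi:T\to\Omega$ of a neighborhood of $\Omega$ whose fibre over $x$ is an open subset of $x+\operatorname{im}\Pi(x)$. Extend $c$ and $\Pi$ to $T$ by composition with $\pi$, and put $v(x)=x-\pi(x)$. Then $\Pi v=v$.

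The intersection of $\Omega$ with a large closed ball is polynomially convex and contains $\overline B$. It has a polynomially convex compact neighborhood $K\subset T$. By (E3), there are holomorphic algebraic maps $c',\Pi',v'$, as close as we wish to $c,\Pi,v$ on $K$, such that
\[
c'(K)\subset\cV,\qquad \Pi'v'=v'.
\]
If $\Pi v'=0$ at some point, then $v'=(\Pi'-\Pi)v'$ there, so $v'=0$. Thus $\{v'=0\}=\{\Pi v'=0\}$. Apply the implicit function theorem to $\Pi v'$ on the fibres of $\pi$. It shows that, over $B$ and near $\Omega$, this zero set is the image $Y$ of a holomorphic section $\sigma:B\to T$ close to the inclusion. Being cut out by algebraic functions, $Y$ is locally a piece of an $n$-dimensional complex algebraic variety.

\smallskip

{\em Step 3: gluing.} For close approximations, the maps
\[
\varphi_j=h_j^{-1}\circ H_j\circ c'\circ\sigma:B_j\to U_j
\]
are defined and close to the inclusion. The map $c'\circ\sigma$ takes values in $\cV$, so \eqref{universal} gives $\varphi_j=\varphi_k$ near $x_{jk}$. By connectedness, they agree on all of $B_j\cap B_k$. Hence they define a holomorphic map $\varphi:B\to\Omega$ close to the inclusion.

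By the Cauchy estimates, $\varphi$ has an inverse on a fixed neighborhood $B'\Subset B$ of $M$. Put
\[
F=\sigma\circ\varphi^{-1}:B'\to Y\subset\C^N.
\]
This is a holomorphic embedding close to the inclusion. Locally we have $h_j\circ F^{-1}=H_j\circ c'|_Y$, which is algebraic. So $F$ is algebraic in the charts $h_j$, and $F(M)$ is real-algebraic.

If the original manifold was $\C^n$, the first $n$ components of $F$ are close to the identity and are algebraic in the charts $h_j$. They give the required biholomorphism.
\end{proof}

\section{Hypersurfaces of zero jet transcendence degree}

\begin{proof}[Proof of Theorem \ref{jet}]
Fix a basis $\xi_1,\dots,\xi_r$ of $\hol(M,p)$. These fields act on both factors of $\Omega\times\Omega^*$. The two factors play symmetric roles, a point of either one defining a Segre variety in the other.

The partial derivatives of $\Phi$ are algebraic over the same field as $\Phi$. By Lemma \ref{family}, each of them is therefore an algebraic function of $w'$ for every fixed $(z,w)$. This holds in all coordinates at all points near $p$, and by conjugation on both factors.

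\smallskip

{\em Step 1: a chain of coordinate systems.} Let $\phi=(z,w)$ be coordinates on one factor, in which the Segre varieties are graphs. Assign to a point of the other factor the initial values $(w'(0),w(0))$ of its Segre variety. This gives coordinates $\phi^\vee$ on that factor.

Start with coordinates $\phi_0$ centred at $x_0=p$, in which $Q_p$ has slope zero at $p$. For small $t_1,t_2,t_3\in\C^{n-1}$ put
\[
\phi_{k+1}=\phi_k^\vee-(t_{k+1},0),\qquad x_{k+1}=\phi_{k+1}^{-1}(0).
\]
The Segre variety of $x_{k+1}$ passes through $x_k$ with slope $t_{k+1}$. That of $x_k$ is the zero set of the last coordinate of $\phi_{k+1}$, so the construction can indeed be iterated.

As $t_2$ varies, $x_2$ runs through an open piece of a graph $w=t_1\cdot z+O(|z|^2)$. Hence $(t_1,t_2)\mapsto x_2$ has generic rank $n$. Since $t_3$ is a coordinate on the fibre of $\cM$ over $x_2$, the map
\[
\Psi(t_1,t_2,t_3)=(x_2,x_3)\in\cM
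\]
has generic rank $2n-1$.

\smallskip

{\em Step 2: algebraicity along the chain.} Write $t=(t_1,\dots,t_k)$, and let $\Phi_k(t;z,w,w')$ be the associated system in the coordinates $\phi_k$. Consider two assertions.
\begin{enumerate}
\item[$(A_k)$] The Taylor coefficients at the origin of $\Phi_k$, and of the fields $\xi_i$ in the coordinates $\phi_k$, are algebraic functions of $t$.
\item[$(B_k)$] For every partial derivative $\partial^\alpha$ in $(z,w,w')$, the function $\partial^\alpha\Phi_k(t;0,0,s)$ is algebraic in $(t,s)$.
\end{enumerate}
Assertion $(A_0)$ is trivial.

Assume $(A_k)$, and let $g(t,s)$ be a component of a function in $(B_k)$. It is algebraic in $s$ for each $t$. By Lemma \ref{family}, a fixed finite set of monomials $s^\beta g^j$ is linearly dependent for every $t$. So the maximal minors of the matrix of their Taylor coefficients in $s$ vanish identically. By $(A_k)$, the entries of this matrix are algebraic in $t$. The monomials are thus linearly dependent over the field of algebraic functions of $t$. This proves $(B_k)$.

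Next put $s=t_{k+1}$ and $\phi_{k+1}=(a,b)$. The manifold $\cM$ is given by the solution
\[
w=\theta(z,a,b)=b+(s+a)\cdot z+O(|z|^2)
\]
of the system $\Phi_k$. The Taylor coefficients of $\theta$ are polynomials in $s$ and the functions in $(B_k)$. Those of $\Phi_{k+1}$ are rational in the coefficients of $\theta$, by the implicit function theorem. For each of our fields, tangency to $\cM$ reads
\[
\xi^w-\theta_z\cdot\xi^z=\theta_a\cdot\xi^a+\theta_b\,\xi^b.
\]
The terms of order $0$ and $1$ in $z$ on the right are $\xi^b$ and $z\cdot\xi^a$. So the Taylor coefficients of $\xi^a$ and $\xi^b$ are polynomials in those of $\theta,\xi^z,\xi^w$. This proves $(A_{k+1})$.

\smallskip

{\em Step 3: invariants.} Consider the equivariant map
\[
\kappa=\bigl(\kappa_m,\omega(\xi_1),\dots,\omega(\xi_r)\bigr)
\]
on $\cY$. From now on $t=(t_1,t_2,t_3)$. Let $u(t)\in\cY$ be the point over $\Psi(t)$ determined by the coordinates $\phi_2$. By (C1), $(A_2)$, $(B_2)$ and equivariance, $\kappa(u(t)b)$ is algebraic in $(t,b)$, where $b\in B$. The map $(t,b)\mapsto u(t)b$ is generically submersive. Hence the Zariski closure of $\kappa_m(\cY)$ has dimension equal to the rank of $\kappa_m$, and the syzygies are algebraic.

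Assume now that the centre is trivial, and take $m$ large. For $\eta\in\hol(M,p)\otimes\C$ we have $\eta(\omega(\xi_i))=\omega([\eta,\xi_i])$. Together with (C2), this shows that $\kappa$ is an immersion at generic points.

The Zariski closure of $\kappa(\cY)$ is irreducible, $B$-invariant and defined over $\mathbb R$. Its rational $B$-invariants give a field $\cI$ of meromorphic functions on $\cM$, stable under conjugation. By Rosenlicht's theorem \cite{Ro56}, the common kernel of the differentials of the invariants at a general point is the tangent space of the orbit. Since $\kappa$ is equivariant and generically immersive, the preimage of this kernel is the vertical tangent space of $\cY$. So $\cI$ contains $2n-1$ functionally independent functions. For every $I\in\cI$, the function $I\circ\Psi$ is algebraic.

\smallskip

{\em Step 4: an algebraic chart.} Choose an $n$-dimensional affine subspace $\Lambda$ of the $(t_1,t_2)$-space on which $x_2$ is somewhere locally biholomorphic. Let $h$ be its local inverse. Then $(h,t_3)$ are local coordinates on $\cM$ in which all elements of $\cI$ are algebraic. Therefore $\cI$ has transcendence degree $2n-1$, and $h$ is algebraic over $\cI$.

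It follows that $h$ continues along all paths in $\cM$ that avoid a proper analytic subset. Continue it to a generic point of the diagonal $M$. It still depends on the first factor only and has rank $n$, so it is a chart. Both $h$ and $\bar h$ are algebraic over $\cI$, so their $2n$ components are algebraically dependent on $M$. Thus $M$ is algebraizable at one point. By Proposition \ref{propagate} in the Appendix, it is algebraizable at every point.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
In the strictly pseudoconvex case, one point suffices by Proposition \ref{propagate}. By Section \ref{segre}, the assumptions of Section \ref{model} hold. Part (a) follows from Propositions \ref{largest}, \ref{continue} and \ref{group}.

The neighborhoods in Proposition \ref{continue} do not depend on the branch of $f$, and finitely many of them cover $M$. So $f$ continues meromorphically along all paths in a thin tubular neighborhood $V$ of $M$.

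We prove (b). If the image of $\mu$ is finite, its fixed field in $\cE_p$ has transcendence degree $n$ and consists of single-valued meromorphic functions on $V$. So Proposition \ref{glue} applies.

Conversely, let $F$ be an embedding of a neighborhood of $M$ with $F(M)$ real-algebraic. Then $(F\times F)(\cM)$ is a piece of an algebraic variety of dimension $2n-1$. Its first projection, the image of $F$, is a piece of an $n$-dimensional algebraic variety. So $n$ suitable components of $F$ form an algebraic chart at $p$, and $f$ is algebraic over $\C(F)$. The equations expressing this persist under continuation. Hence $f$ has finitely many branches, and $\mu$ has finite image.

We prove (c). If $\hol(M,p)=0$, then $G$ is a zero-dimensional real algebraic group and is finite. For the second case we use Kerner's theorem, as in \cite{NS05}. By (E1) and (E2), $f$ extends meromorphically to the universal covering of $\widehat V$. So $\mu$ is trivial on loops contractible in $\widehat V$. By Hartogs' theorem, the inclusion $V\to\widehat V$ extends to $V\cup D$. Thus $\mu$ factors through the image of $\pi_1(M)$ in the finite group $\pi_1(\overline D)$.
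\end{proof}

\begin{proof}[Proof of Corollary \ref{domain}]
The boundary of $D$ is connected, because $D$ is Stein and $n\geq2$. The Main Theorem gives algebraizing maps arbitrarily close to the identity on a fixed neighborhood of $\partial D$. They extend to $D$ by Hartogs' theorem, and they stay close to the identity by the maximum principle. So they are biholomorphic near $\overline D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
By Theorem \ref{jet} and \cite{GK24}, $M$ is locally algebraizable exactly when its jet transcendence degree vanishes. Assume this. By (C2) we may move $p$ to a generic point. Continuation acts on $\hol(M,p)$ through $\operatorname{Ad}\circ\mu$. The kernel of $\operatorname{Ad}$ is a real algebraic group whose Lie algebra is the centre, so it is finite. Hence $\mu$ has finite image exactly when $\operatorname{Ad}\circ\mu$ does. The latter means that each field has finitely many branches.
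\end{proof}

\begin{proof}[Proof of Corollary \ref{circular}]
Suppose that $\partial D$ is algebraizable at a point. The domain $D$ is contractible, so Corollary \ref{domain} gives an algebraizing biholomorphism $F$ near $\overline D$. Normalize it by $F(0)=0$. The germs at the origin
\[
F_\lambda(x)=\lambda^{-1}F(\lambda x)
\]
depend holomorphically on $\lambda\in\C$. For $|\lambda|=1$, the map $F_\lambda$ is an algebraic chart along $\partial D$. By Webster's theorem, its components are algebraic over $\C(F)$. The circle is uncountable, so Lemma \ref{family} gives the same for the invertible linear map $F_0$. Thus $F^{-1}$ is algebraic, and $\partial D$ is real-algebraic. The converse is trivial.
\end{proof}

It remains to check the examples. For \eqref{ex1}, the map $(\log z_1,\log z_2)$ is an algebraic chart at every point. It has infinitely many branches along $M$, so it cannot be algebraic over a global algebraizing map.

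The hypersurface \eqref{ex2} is the preimage of the sphere under $(z_1,z_2^2-\varepsilon e^{z_1})$, and it is smooth for small $\varepsilon$. Where $z_2\neq0$, this map is an algebraic chart. The points with $z_2=0$ are Levi-degenerate. In an algebraic chart at such a point, the map would be algebraic by Webster's theorem. This is impossible, because its critical values form the transcendental curve $\{(z_1,-\varepsilon e^{z_1})\}$.

Finally, let $P_1,P_2$ be the two Hermitian forms in \eqref{ex3}. The Levi form of $\alpha\log P_1+(1-\alpha)\log P_2$ is nonnegative and vanishes only in the radial direction. So \eqref{ex3} bounds a complete circular strictly pseudoconvex domain. It is not real-algebraic, since $(P_1,P_2)$ maps it onto an arc of the transcendental curve $P_1^\alpha P_2^{1-\alpha}=1$. By Corollary \ref{circular}, it is nowhere algebraizable. In the coordinates $z=z_2/z_1$, $w=\log z_1$, its Segre varieties are
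\[
w=b-\alpha\log(1+az)-(1-\alpha)\log(1+2az).
\]
Both $w'$ and $w''$ are rational in $(z,a)$, so $\Phi$ is algebraic. Thus the jet transcendence degree is zero, and the syzygies are algebraic by Theorem \ref{jet}.

\appendix

\section{Propagation of algebraizability}

\begin{proposition}\label{propagate}
A connected real-analytic Levi-nondegenerate hypersurface that is algebraizable at one point is algebraizable at every point.
\end{proposition}

\begin{proof}
The set of algebraizable points is open. Let $q$ be in its closure, and work in coordinates at $q$ as in Section \ref{segre}. For $x\in Q_y$, let $s_y(x)\in\C^{n-1}$ be the complex conjugate of the slope of $Q_x$ at $y$. It is holomorphic in $(x,\bar y)$, and $s_y$ is a chart on $Q_y$.

Take $p\in M$, $a\in Q_p$ and $y\in Q_a$, all near $q$, and a vector $v\in\C^{n-1}$. Consider the curve
\[
t\mapsto s_y^{-1}\bigl(s_y(a)+tv\bigr),
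\]
and suppose that it is transversal to $Q_p$ at $a$. For $x$ near $p$, the variety $Q_x$ meets it at a single small parameter $t=\overline{u(x)}$. The function $u$ is holomorphic, and it is a defining function of $Q_a$ at $p$. Now take $n$ such triples $(a_j,y_j,v_j)$ with the same $p$, and suppose that the hyperplanes $T_pQ_{a_j}$ are independent. Then $(u_1,\dots,u_n)$ is a chart at $p$. Call such data {\em admissible}.

Parametrize the data by $p$ in a small connected neighborhood of $q$ in $M$, the $z$-coordinates of $a_j$ and $\bar y_j$ in a small ball, and the vectors $v_j$. For fixed $p$, the inadmissible data form a complex-analytic subset. This subset is proper: by Levi-nondegeneracy, the hyperplanes $T_pQ_a$ fill an open set, and $T_aQ_y\neq T_aQ_p$ for $y\neq p$. So the admissible data form a real-analytic manifold with connected nonempty fibres over the points $p$. Hence this manifold is connected.

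Let $h$ be an algebraic chart at a point $q'$ close to $q$. The admissible data with all points $p,a_j,y_j$ close to $q'$ form a nonempty open set. For such data, $Q_{y_j}$ and $s_{y_j}$ are algebraic in the chart $h$. Indeed, a change of coordinates acts on the slopes at the fixed point $y_j$ by a projective transformation. So the curves and the functions $u_j$ are algebraic in $h$. Therefore $u_1,\dots,u_n,\bar u_1,\dots,\bar u_n$ are algebraically dependent on $M$.

By Lemma \ref{family}, the same is true for all admissible data. Taking $p=q$ gives an algebraic chart at $q$.
\end{proof}

\begin{thebibliography}{DLS94}

\bibitem[Am79]{Am79} A. M. Amores, {\it Vector fields of a finite type $G$-structure}, J. Differential Geom. 14 (1979), 1--6.

\bibitem[AM65]{AM65} M. Artin, B. Mazur, {\it On periodic points}, Ann. of Math. 81 (1965), 82--99.

\bibitem[BER99]{BER99} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, Real Submanifolds in Complex Space and Their Mappings, Princeton University Press, 1999.

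\bibitem[BS76]{BS76} D. Burns, S. Shnider, {\it Spherical hypersurfaces in complex manifolds}, Invent. Math. 33 (1976), 223--246.

\bibitem[CS09]{CS09} A. \v Cap, J. Slov\'ak, Parabolic Geometries I, Amer. Math. Soc., 2009.

\bibitem[Ch75]{Ch75} S. S. Chern, {\it On the projective structure of a real hypersurface in $\C^{n+1}$}, Math. Scand. 36 (1975), 74--82.

\bibitem[CM74]{CM74} S. S. Chern, J. K. Moser, {\it Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.

\bibitem[DLS94]{DLS94} J.-P. Demailly, L. Lempert, B. Shiffman, {\it Algebraic approximations of holomorphic maps from Stein domains to projective manifolds}, Duke Math. J. 76 (1994), 333--363.

\bibitem[DF78]{DF78} K. Diederich, J. E. Forn\ae ss, {\it Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem[Fo04]{Fo04} F. Forstneri\v{c}, {\it Most real analytic Cauchy-Riemann manifolds are nonalgebraizable}, Manuscripta Math. 115 (2004), 489--494.

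\bibitem[Fo17]{Fo17} F. Forstneri\v{c}, Stein Manifolds and Holomorphic Mappings, 2nd ed., Springer, 2017.

\bibitem[GM04]{GM04} H. Gaussier, J. Merker, {\it Nonalgebraizable real analytic tubes in $\C^n$}, Math. Z. 247 (2004), 337--383.

\bibitem[GK24]{GK24} J. Gregorovi\v{c}, I. Kossovskiy, {\it The jet transcendence degree of a real hypersurface and Huang-Ji-Yau Conjecture}, arXiv:2401.01555.

\bibitem[HS05]{HS05} C. D. Hill, R. Shafikov, {\it Holomorphic correspondences between CR manifolds}, Indiana Univ. Math. J. 54 (2005), 417--441.

\bibitem[HJY01]{HJY01} X. Huang, S. Ji, S. S. T. Yau, {\it An example of a real analytic strongly pseudoconvex hypersurface which is not holomorphically equivalent to any algebraic hypersurface}, Ark. Mat. 39 (2001), 75--93.

\bibitem[Ji02]{Ji02} S. Ji, {\it Algebraicity of real analytic hypersurfaces with maximal rank}, Amer. J. Math. 124 (2002), 1083--1102.

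\bibitem[KS67]{KS67} J. Kajiwara, E. Sakai, {\it Generalization of Levi-Oka's theorem concerning meromorphic functions}, Nagoya Math. J. 29 (1967), 75--84.

\bibitem[Ke61]{Ke61} H. Kerner, {\it \"Uberlagerungen und Holomorphieh\"ullen}, Math. Ann. 144 (1961), 126--134.

\bibitem[Le95]{Le95} L. Lempert, {\it Algebraic approximations in analytic geometry}, Invent. Math. 121 (1995), 335--353.

\bibitem[NS05]{NS05} S. Nemirovski, R. Shafikov, {\it Uniformization of strictly pseudoconvex domains. I}, Izv. Math. 69 (2005), 1189--1202.

\bibitem[Ol95]{Ol95} P. J. Olver, Equivalence, Invariants and Symmetry, Cambridge University Press, 1995.

\bibitem[Pi78]{Pi78} S. Pinchuk, {\it On holomorphic mappings of real analytic hypersurfaces}, Math. USSR Sb. 34 (1978), 503--519.

\bibitem[Ro56]{Ro56} M. Rosenlicht, {\it Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[Ro63]{Ro63} H. Rossi, {\it On envelopes of holomorphy}, Comm. Pure Appl. Math. 16 (1963), 9--17.

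\bibitem[Sh00]{Sh00} R. Shafikov, {\it Analytic continuation of germs of holomorphic mappings between real hypersurfaces in $\C^n$}, Michigan Math. J. 47 (2000), 133--149.

\bibitem[St84]{St84} E. L. Stout, {\it Algebraic domains in Stein manifolds}, Contemp. Math. 32 (1984), 259--266.

\bibitem[We77]{We77} S. M. Webster, {\it On the mapping problem for algebraic real hypersurfaces}, Invent. Math. 43 (1977), 53--68.

\bibitem[Za08]{Za08} D. Zaitsev, {\it Obstructions to embeddability into hyperquadrics and explicit examples}, Math. Ann. 342 (2008), 695--726.

\end{thebibliography}
\end{document}
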